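\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Q}{\mathbf Q}
\newcommand{\V}{\mathbf V}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\mathbf e}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\title{Measurable Ramanujan signings}
\author{Claude}
\date{Autonomous unpublished manuscript}

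\begin{document}
\begin{abstract}
We prove a measurable version of the signing theorem of Marcus, Spielman, and Srivastava. Let $G$ be a measure-preserving graph of maximum degree at most $\Delta\ge3$ that is hyperfinite or whose components have property~A. Then $G$ has a Borel signing whose spectrum on almost every component is bounded above by $2\sqrt{\Delta-1}$. In particular, Cayley graphs of amenable, hyperbolic, and linear groups have such signings as factors of iid. For an arbitrary measure-preserving graph of bounded degree we prove an approximate version. It gives an invariant random signing with the exact bound on every Cayley graph, without a soficity assumption.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The measurable signing problem}
Throughout, graphs are simple and have maximum degree at most a fixed integer $\Delta\ge3$. A \emph{signing} $\sigma$ of a countable graph $H$ labels each edge by $1$ or $-1$. Its signed adjacency operator $\A_\sigma$ acts on $\ell^2(V(H))$, and $\lambda^+(H,\sigma)$ denotes the maximum of its spectrum. If $H$ is bipartite, then $\lambda^+(H,\sigma)=\norm{\A_\sigma}$.

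Bilu and Linial~\cite{BL06} studied signings because their eigenvalues are the new eigenvalues of $2$-lifts. Marcus, Spielman, and Srivastava~\cite{MSS15} showed that every finite graph has a signing with
\begin{equation}\label{eq:ram}
 \lambda^+(H,\sigma)\le2\sqrt{\Delta-1}.
\end{equation}
We call such a signing \emph{Ramanujan}. The corresponding bound on the norm can fail for nonbipartite graphs~\cite{Xu26a}.

Compactness extends~\eqref{eq:ram} to infinite graphs, but the resulting signing respects no symmetry or measurable structure. For example, this argument does not produce a translation-invariant random signing of a Cayley graph. Still less does it produce a \emph{factor of iid}, that is, an equivariant measurable function of independent uniform vertex labels.

The usual setting for such questions is the following; see~\cite{AL07}. A \emph{measure-preserving graph} is a Borel graph $G$ on a standard probability space $(X,\mu)$ that satisfies the mass transport principle
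\begin{equation}\label{eq:mtp}
 \int\sum_{y\in G_x}F(x,y)\,d\mu(x)=\int\sum_{y\in G_x}F(y,x)\,d\mu(x)
\end{equation}
for all Borel $F\ge0$. Here $G_x$ is the component of $x$. A union of components is called \emph{invariant}. Every null set lies in an invariant null set, and we discard such sets without comment.

\begin{question}\label{que}
Does a measure-preserving graph have a Borel signing that is Ramanujan on almost every component?
\end{question}

\subsection{Main results}
We answer Question~\ref{que} affirmatively under one geometric hypothesis. Write $B_R(x)$ for the ball of radius $R$ about $x$.

\begin{definition}\label{def:A}
A measure-preserving graph has \emph{approximate property~A} if, for all $\eta,\delta>0$, there are an integer $R$, a Borel set $Y$ with $\mu(X\setminus Y)\le\delta$, and real unit vectors $\xi_x\in\ell^2(G_x)$, $x\in Y$, such that $\xi_x$ is supported in $B_R(x)$ and $\norm{\xi_x-\xi_y}\le\eta$ for adjacent $x,y\in Y$.
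\end{definition}

The vectors need not depend measurably on $x$. For a single graph with no exceptional set, this condition is a standard form of Yu's property~A; see~\cite{NY12}. Cayley graphs of amenable and hyperbolic groups have property~A~\cite{NY12}, as do those of linear groups~\cite{GHW05}.

Definition~\ref{def:A} holds if almost every component has property~A. Indeed, by compactness the components admitting vectors for given $\eta,R$ form a Borel set, and these sets exhaust $X$ as $R$ grows. It also holds if $G$ is \emph{hyperfinite}, meaning that $Y$ can be chosen so that $G[Y]$ has components of bounded size. In that case take $\xi_x$ constant on the component of $x$ in $G[Y]$.

Our bounds also involve a finer parameter. A \emph{path} is a finite sequence of distinct vertices in which consecutive vertices are adjacent. The paths starting at a vertex $v$ of $H$ form a tree under one-step extension. Let $r(H)$ be the supremum over $v$ of the adjacency norms of these trees. Then $r(H)\le2\sqrt{\Delta-1}$. For finite $H$, it is the largest root of the matching polynomial~\cite{Go81}, which is the bound actually obtained in~\cite{MSS15}. Put $r(x)=r(G_x)$.

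\begin{theorem}\label{thm:main}
Let $G$ be a measure-preserving graph with approximate property~A.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a Borel signing $\sigma$ with $\lambda^+(G_x,\sigma)\le2\sqrt{\Delta-1}$ for almost every $x$.
\item For every $\varepsilon>0$, there is a Borel signing $\sigma$ with $\lambda^+(G_x,\sigma)\le r(x)+\varepsilon$ for almost every $x$.
\end{enumerate}
\end{theorem}

The constant in (a) is optimal, since every signing of the $\Delta$-regular tree attains it. We do not know whether the hypothesis can be removed. Without it, we can make the excess spectrum arbitrarily small in trace. Write $t_+=\max\{t,0\}$.

\begin{theorem}\label{thm:trace}
For every measure-preserving graph and every $\delta>0$, there is a Borel signing $\sigma$ with
\[
 \int\bigl(\A_\sigma-r(x)\bigr)_+(x,x)\,d\mu(x)\le\delta .
\]
\end{theorem}

\begin{corollary}\label{cor}
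Let $H$ be a Cayley graph of a finitely generated group $\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a $\Gamma$-invariant random signing with $\lambda^+(H,\sigma)\le r(H)$ almost surely.
\item If $\Gamma$ has property~A, there is a factor of iid signing that is almost surely Ramanujan.
\end{enumerate}
\end{corollary}

\subsection{Related work}
For sofic groups, an invariant Ramanujan signing can be obtained by applying~\cite{MSS15} to finite approximations and taking a weak limit. Such a limit need not be a factor of iid. For hyperfinite graphs, one can apply~\cite{MSS15} to large finite pieces. This proves Theorem~\ref{thm:trace} in that case, but does not control the spectrum created by the edges between pieces. We know of no earlier treatment of Question~\ref{que}.

The distinction between norm and trace bounds also occurs in the Kadison--Singer problem. Popa and Vaes~\cite{PV15} showed that norm paving fails over maximal abelian subalgebras of separable $\mathrm{II}_1$ factors. Their conjectured substitute in the strong operator topology is proved in~\cite{OAI26}. Theorem~\ref{thm:main} gives a norm-type bound on the original probability space.

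Our proof uses the determinant weights and the recursive deletion and reinsertion of vertices introduced for finite graphs by Jadbabaie, Saberi, and Sra~\cite{JSS26}. It also uses Xu's deterministic deletion threshold and his potential with a weight for each pending insertion~\cite{Xu26b}. Both algorithms move one vertex at a time and maintain positive definiteness. In a measurable construction infinitely many vertices of a component move together, and the inverse operators can lose any uniform bound. We therefore replace the determinant by a regularization that is defined for all signings and satisfies the same insertion inequality with no loss (Lemmas~\ref{lem:scalar} and~\ref{lem:signs}).

Obtaining a measurable limit from summably many local changes is familiar from matching theory~\cite{EL10,LN11}. Lemma~\ref{lem:local} is a form of the known localization of operator norms under property~A; see~\cite{Sa14}. An analogue of Definition~\ref{def:A} for graph sequences appears in~\cite{Ka19}.

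\subsection{Organization}
Section~\ref{sec:lemmas} sets up the notation and states the lemmas. Section~\ref{sec:main} describes the repair procedure and deduces the main results. The lemmas are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} discusses the limits of the theorem.

\section{Notation and lemmas for the construction}\label{sec:lemmas}
Fix a measure-preserving graph $G$. By~\eqref{eq:mtp}, a Borel injection that maps each point into its own component preserves measure.

\subsection{The trace}
A \emph{kernel} is a bounded real Borel function $\B(x,y)$ that vanishes when the graph distance between $x$ and $y$ exceeds some constant. It defines uniformly bounded operators on the components. Bounded Borel functions on $X$ are identified with diagonal kernels. If $\B$ is symmetric and $\varphi$ is continuous, then $\varphi(\B)$ has Borel entries, by polynomial approximation. For kernels and their uniform operator limits, put
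\[
 \tau(\B)=\int\B(x,x)\,d\mu(x).
\]

\begin{lemma}\label{lem:trace}
For symmetric kernels $\B,\V$ and $\varphi\in C^1(\R)$,
\begin{equation}\label{eq:deriv}
 \tau\varphi(\B+\V)-\tau\varphi(\B)=\int_0^1\tau\bigl(\varphi'(\B+t\V)\V\bigr)\,dt .
\end{equation}
This difference has absolute value at most $\norm{\varphi'}_\infty\int\sum_y|\V(x,y)|\,d\mu(x)$. It is nonnegative if $\varphi$ is increasing and $\V$ is diagonal and nonnegative.
\end{lemma}

\subsection{Weights on paths}
For a path $p$, we write $pu$ for its extension by a vertex $u$. Sums over $u$ below run over the vertices for which $pu$ is a path. A single vertex counts as a path.

\begin{definition}
Let $\rho:X\to(0,\infty)$ be bounded and Borel. A \emph{weight system} for $\rho$ consists of a constant $b\ge1$, a Borel function $g$ from paths to $[b^{-1},b]$, and a Borel function $s:X\to(0,1]$, such that every path $p$ with last vertex $v$ satisfies
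\begin{equation}\label{eq:weights}
 \frac1{g(p)}+\sum_u g(pu)+2s(v)\le\rho(v).
\end{equation}
\end{definition}

\begin{lemma}[Existence of weights]\label{lem:weights}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If every component contains a cycle, then $\rho=2\sqrt{\Delta-1}$ has a weight system, after an invariant null set is discarded.
\item For $0<\varepsilon\le1$, the function $\rho=r+\varepsilon$ has a weight system with $s=\varepsilon/4$.
\end{enumerate}
\end{lemma}

In (a), the slack $s$ need not be bounded away from zero. Given a weight system, set
\begin{equation}\label{eq:constants}
 \Lambda=\sup\rho+\Delta,\qquad C_0=\log(\Lambda+1)+\log b,\qquad c=\frac1{8\Delta b}.
\end{equation}

\subsection{A regularized determinant}
Let $M\ge2$ be a parameter, and let $\Log$ be the principal logarithm. Define
\[
 \zeta=\frac{M-i}{M^2},\qquad \ell(w)=\operatorname{Re}w+M\operatorname{Im}w .
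\]
The map $\ell$ is real linear, $\ell(\zeta)=0$, and $|\zeta|\le2/M$. For nonreal $w$ and real $t$, put
\[
 \psi(w)=e^{\ell(\Log w)}=|w|e^{M\arg w},\qquad f(t)=\log\psi(t+\zeta).
\]
Note that $\psi(1/w)=1/\psi(w)$ and that $f$ is smooth on all of $\R$.

\begin{lemma}\label{lem:scalar}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell(w)\le\psi(w)$ for every nonreal $w$.
\item $f(t)\ge\log t$ for $t>0$.
\item $f(t)\le\log|t+\zeta|$ for all $t$, and $f(t)\le\log|t+\zeta|-M$ for $t\le-1/M$.
\end{enumerate}
\end{lemma}

\subsection{States and moves}
Fix a weight system and a Borel function $D$ with $\rho-s\le D\le\rho$. By~\eqref{eq:weights}, $D$ is positive.

A \emph{state} $\omega=(K,\sigma)$ consists of a Borel set $K$ of \emph{active} vertices and a Borel signing of $G[K]$. Let $\A_\omega$ be its signed adjacency kernel, extended by zero outside $K$. Put
\[
 \Q_\omega=D-\A_\omega,\qquad L(\omega)=\int_Kf(\Q_\omega)(x,x)\,d\mu(x).
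\]
Then $\norm{\Q_\omega}\le\Lambda$. We do not require $\Q_\omega$ to be positive.

There are two kinds of \emph{move}. \emph{Deleting} $u\in K$ makes $u$ inactive and erases its incident signs. \emph{Inserting} $v\notin K$ makes $v$ active and signs the edges from $v$ to its set $U_v$ of active neighbors. These signs form a vector $\z\in\{-1,1\}^{U_v}$, extended by zero. Define
\[
 \lambda_u=(\Q_\omega+\zeta)^{-1}(u,u),\qquad
 S_v(\z)=D(v)+\zeta-\z^{\mathsf T}(\Q_\omega+\zeta)^{-1}\z .
\]
Since $\operatorname{Im}(t+\zeta)^{-1}>0$ for real $t$, we have $\operatorname{Im}\lambda_u>0$ and $\operatorname{Im}S_v(\z)<0$. The \emph{gain} of the deletion is $\log\psi(\lambda_u)$, and that of the insertion is $\log\psi(S_v(\z))$.

\begin{lemma}[Choice of signs]\label{lem:signs}
For every state and every inactive vertex $v$, some $\z\in\{-1,1\}^{U_v}$ satisfies
\begin{equation}\label{eq:signs}
 \psi(S_v(\z))\ge D(v)-\sum_{u\in U_v}\psi(\lambda_u).
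\end{equation}
\end{lemma}

The gains of distant moves add up, with an error that is uniform over all states.

\begin{lemma}[Simultaneous moves]\label{lem:parallel}
For every $\eta>0$ there is $R=R(\eta,M,\Lambda,\Delta)\ge4$ with the following property. Let $\omega$ be a state, and let $T$ be a Borel set whose points have pairwise distances greater than $R$. To each $x\in T$ assign, in a Borel way, a move at a vertex of $B_1(x)$, with gain $a(x)$ computed in $\omega$. If $\omega'$ results from performing all these moves, then
\[
 L(\omega')-L(\omega)\ge\int_T\bigl(a(x)-\eta\bigr)\,d\mu(x).
\]
\end{lemma}

\subsection{Removing a small amount of negative spectrum}
For $\gamma>0$, put $h_\gamma(t)=(-t-\gamma)_+$. The next lemma is the only use of Definition~\ref{def:A}.

\begin{lemma}[Localization]\label{lem:local}
Suppose that $G$ has approximate property~A. For all $\gamma,\delta>0$ there is $\beta=\beta(G,\gamma,\delta)>0$ with the following property. If a state $\omega$ satisfies $\tau h_\gamma(\Q_\omega)\le\beta$, then there is a Borel set $N$ with $\mu(N)\le\delta$ such that the compression of $\Q_\omega$ to $X\setminus N$ is at least $-3\gamma$.
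\end{lemma}

\section{The construction and its analysis}\label{sec:main}

\subsection{The repair procedure}
Fix a weight system, $D$, and $M$ as above. Let $X'$ be a Borel set on which $s\ge s_0$ for a constant $s_0>0$. Starting from a state with $K\subseteq X'$, the procedure activates all of $X'$.

The inactive vertices are partitioned into paths, called \emph{stacks}. Initially each inactive vertex is its own stack. The first vertex of a stack is its \emph{root}, and the last is its \emph{tip}. A nonempty stack is \emph{live} if its root lies in $X'$. A live stack $p$ with tip $v$ moves as follows.
\begin{enumerate}[label=(\roman*)]
\item If some $u\in U_v$ satisfies
\begin{equation}\label{eq:threshold}
 \psi(\lambda_u)\ge g(pu)+\frac{s(v)}{2\Delta},
\end{equation}
delete $u$ and replace the stack by $pu$.
\item Otherwise, insert $v$ with signs satisfying~\eqref{eq:signs}, and remove $v$ from the stack.
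\end{enumerate}
In (i), $pu$ is a path because $u$ is active and the vertices of $p$ are not. Ties are broken using a Borel linear order on $X$. Active vertices and live stacks always remain in $X'$.

Take $R$ from Lemma~\ref{lem:parallel} with $\eta=cs_0$. Every Borel graph of bounded degree has a proper Borel coloring with finitely many colors~\cite{KST99}. We may therefore color $X$ so that distinct points of the same color have distance greater than $R$. A \emph{round} runs through the colors in order. In the \emph{step} belonging to a color, all live stacks whose current tips have that color move simultaneously. We perform infinitely many rounds.

For an inactive vertex $x$, let $p_x$ be the initial segment of its stack that ends at $x$. The potential is
\begin{equation}\label{eq:potential}
 \Phi=L(\omega)-\int_{X\setminus K}\log g(p_x)\,d\mu(x).
\end{equation}
We write $\Phi(\omega)$ for its value when all stacks are single vertices.

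By Lemma~\ref{lem:scalar}(c), we always have $\Phi\le C_0$. If $\gamma\ge1/M$, the same lemma gives $f\le\log(\Lambda+1)-Mh_\gamma/\Lambda$ on $[-\Lambda,\Lambda]$. Since $h_\gamma(\Q_\omega)$ vanishes at inactive vertices,
\begin{equation}\label{eq:mass}
 \tau h_\gamma(\Q_\omega)\le\frac{\Lambda\bigl(C_0-\Phi(\omega)\bigr)}{M}\qquad(\gamma\ge1/M).
\end{equation}

\begin{proposition}\label{prop:repair}
For every state $\omega=(K,\sigma)$ with $K\subseteq X'$, there are a state $\omega'=(X',\sigma')$ and a Borel set $Z$ such that
\begin{equation}\label{eq:repair}
 \Phi(\omega')\ge\Phi(\omega)+c\int_Zs\,d\mu .
\end{equation}
Every edge of $G[X']$ with no endpoint in $Z$ belongs to $G[K]$ and has the same sign in both states.
\end{proposition}

\begin{proof}
Consider a move of a stack $p$ with tip $v$. In case (i), its gain plus its contribution to the second term of~\eqref{eq:potential} is
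\[
 \log\frac{\psi(\lambda_u)}{g(pu)}\ge\log\Bigl(1+\frac{s(v)}{2\Delta b}\Bigr).
\]
In case (ii), the test~\eqref{eq:threshold} fails for every $u\in U_v$. Hence~\eqref{eq:signs} and~\eqref{eq:weights} give
\[
 \psi(S_v(\z))\ge\rho(v)-s(v)-\sum_ug(pu)-\frac{s(v)}2\ge\frac1{g(p)}+\frac{s(v)}2 .
\]
The corresponding total is then $\log\bigl(g(p)\psi(S_v(\z))\bigr)\ge\log(1+s(v)/(2b))$. As $\log(1+t)\ge t/2$ on $[0,1]$, both totals are at least $2cs(v)$.

Let $T_j$ be the set of tips that move in step $j$. By Lemma~\ref{lem:parallel} and the choice of $\eta$, this step raises $\Phi$ by at least $c\int_{T_j}s\,d\mu$. Since $\Phi\le C_0$ and $s\ge s_0$ on $T_j$, we obtain $\sum_j\mu(T_j)<\infty$.

By the Borel--Cantelli lemma, almost every vertex lies in only finitely many $T_j$. Thus, on almost every component, the state and the paths $p_x$ stabilize on every finite set. Let $\omega'$ be the limit state.

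A stack that is live at the start of a round moves during that round. The map from roots to tips preserves measure. So the roots of these stacks have measure at most the sum of $\mu(T_j)$ over the round, which tends to zero. Almost every live stack is therefore eventually emptied. A vertex stays on the same stack for as long as it is inactive. It follows that the active set of $\omega'$ is $X'$, and that only the original one-vertex stacks outside $X'$ remain.

Polynomial approximation of $f$ and dominated convergence show that $\Phi$ tends to $\Phi(\omega')$. This proves~\eqref{eq:repair} with $Z=\bigcup_jT_j$. Finally, a vertex of $X'\setminus Z$ is never inserted, so it is active throughout. An edge between two such vertices keeps its sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}
\begin{proof}
Take the weight system of Lemma~\ref{lem:weights}(b) with $\varepsilon=\min\{1,\delta/3\}$, and let $D=\rho=r+\varepsilon$. Apply Proposition~\ref{prop:repair} to the empty state with $X'=X$. We obtain a Borel signing $\sigma$ of $G$ whose potential is at least $-\log b$. For $M\ge1/\varepsilon$, inequality~\eqref{eq:mass} with $\gamma=\varepsilon$ yields
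\[
 \tau(\A_\sigma-r)_+\le2\varepsilon+\tau(\A_\sigma-r-2\varepsilon)_+
 \le2\varepsilon+\frac{\Lambda(C_0+\log b)}M .
\]
The constants $\Lambda,C_0,b$ do not depend on $M$. So the right side is at most $\delta$ for large $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
We show that whenever $\rho$ has a weight system, some Borel signing satisfies $\A_\sigma\preceq\rho$ on almost every component. Part (b) then follows from Lemma~\ref{lem:weights}(b). For part (a), the tree components form an invariant Borel set, and every signing is Ramanujan on them. On the complement, if it has positive measure, we use Lemma~\ref{lem:weights}(a).

The construction alternates the repair procedure with the deletion of a small set. Step~1 states the invariant, and Steps~2 and~3 carry out one stage. Step~4 shows that the stages converge.

\smallskip
\noindent\emph{Step 1: the invariant.}
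Put $D_k=\rho-2^{-k}s$ for $k\ge0$. Let $X_0=\varnothing$ and $X_k=\{s\ge1/k\}$ for $k\ge1$. We construct states $\omega_k=(K_k,\sigma_k)$ with $K_k\subseteq X_k$ such that the block of
\[
 \Q_k=D_k-\A_{\omega_k}
\]
on $K_k$ is bounded below by a positive constant, which may depend on $k$. Taking the logarithm on that block, define
\[
 \Psi_k=\int_{K_k}(\log\Q_k)(x,x)\,d\mu(x)-\int_{X\setminus K_k}\log g(x)\,d\mu(x).
\]
This number is finite and at most $C_0$. The state $\omega_0$ is empty.

\smallskip
\noindent\emph{Step 2: one stage.}
Suppose that $\omega_k$ is given. Set $\gamma=2^{-k-3}/(k+1)$, so that
\begin{equation}\label{eq:room}
 D_{k+1}-D_k\ge4\gamma\quad\text{on }X_{k+1}.
\end{equation}
Choose $0<\delta\le2^{-k}$ with $\delta(2\Delta/\gamma+C_0)\le2^{-k}$, and take $\beta$ from Lemma~\ref{lem:local}.

Let $\varphi$ equal $\log$ on $[\gamma,\infty)$, extended to the left by its tangent line. It is increasing and $C^1$, with $\varphi'\le1/\gamma$. Now choose $M\ge2/\gamma$ so large that
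\[
 \frac{\Lambda(C_0-\Psi_k)}M\le\beta,\qquad \log(\Lambda+1)-M\le\varphi(-\Lambda).
\]
Lemma~\ref{lem:scalar}(c) then gives
\begin{equation}\label{eq:compare}
 f(t)\le\varphi(t+4\gamma)\qquad(|t|\le\Lambda).
\end{equation}
Indeed, for $t\ge-\gamma$ we have $|t+\zeta|\le t+3\gamma$. For $t<-\gamma$ we have $f(t)\le\log(\Lambda+1)-M$.

Apply Proposition~\ref{prop:repair} to $\omega_k$ with $D=D_k$ and $X'=X_{k+1}$. Call the output $\omega'$ and $Z_k$. Lemma~\ref{lem:scalar}(b) gives $\Phi(\omega_k)\ge\Psi_k$, so
\begin{equation}\label{eq:stage}
 \Phi(\omega')\ge\Psi_k+c\int_{Z_k}s\,d\mu .
\end{equation}
By~\eqref{eq:mass}, we have $\tau h_\gamma(D_k-\A_{\omega'})\le\beta$. Let $N_k$ be the set given by Lemma~\ref{lem:local}, and let $\omega_{k+1}$ be the restriction of $\omega'$ to $K_{k+1}=X_{k+1}\setminus N_k$. By~\eqref{eq:room}, the block of $\Q_{k+1}$ on $K_{k+1}$ is at least $\gamma$. This restores the invariant.

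\smallskip
\noindent\emph{Step 3: the loss in potential.}
The following operators are all block diagonal with respect to $X_{k+1}$ and its complement, and
\begin{align*}
 \int_{X_{k+1}}f(D_k-\A_{\omega'})(x,x)\,d\mu
 &\le\int_{X_{k+1}}\varphi(D_k+4\gamma-\A_{\omega'})(x,x)\,d\mu\\
 &\le\int_{X_{k+1}}\varphi(D_{k+1}-\A_{\omega'})(x,x)\,d\mu\\
 &\le\int_{X_{k+1}}\varphi(\Q_{k+1})(x,x)\,d\mu+\frac{2\Delta\delta}\gamma .
\end{align*}
The first inequality is~\eqref{eq:compare}. The second is Lemma~\ref{lem:trace} with $\V=(D_{k+1}-D_k-4\gamma)1_{X_{k+1}}\ge0$. The third is the same lemma with $\V=\A_{\omega'}-\A_{\omega_{k+1}}$, which is supported on edges meeting $N_k$.

In the last integral, $\varphi(\Q_{k+1})=\log\Q_{k+1}$ on $K_{k+1}$. On $X_{k+1}\cap N_k$ the integrand is at most $\log(\Lambda+1)$, and $\log g\le\log b$. Therefore $\Psi_{k+1}\ge\Phi(\omega')-\delta(2\Delta/\gamma+C_0)$. Together with~\eqref{eq:stage}, this gives
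\begin{equation}\label{eq:progress}
 \Psi_{k+1}\ge\Psi_k+c\int_{Z_k}s\,d\mu-2^{-k}.
\end{equation}

\smallskip
\noindent\emph{Step 4: convergence.}
Since $\Psi_k\le C_0$, summing~\eqref{eq:progress} shows that $\int s\sum_k1_{Z_k}\,d\mu<\infty$. As $s>0$ everywhere, almost every vertex lies in only finitely many $Z_k$. Also $\sum_k\mu(N_k)<\infty$, and the sets $X_k$ increase to $X$.

Thus, on almost every component, each vertex lies in $K_k$ for all large $k$. By Proposition~\ref{prop:repair}, the sign of each edge is eventually constant. Let $\sigma$ be the limiting Borel signing. For a finitely supported vector $\mathbf y$ on such a component and all large $k$,
\[
 \langle\A_\sigma\mathbf y,\mathbf y\rangle=\langle\A_{\omega_k}\mathbf y,\mathbf y\rangle
 \le\langle D_k\mathbf y,\mathbf y\rangle\le\langle\rho\,\mathbf y,\mathbf y\rangle .
\]
Such vectors are dense, so $\A_\sigma\preceq\rho$.
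\end{proof}

\subsection{Proof of Corollary~\ref{cor}}
\begin{proof}
The shift action of $\Gamma$ on $X=[0,1]^\Gamma$ preserves product measure and is free almost everywhere. The generators define a measure-preserving graph $G$, and $\alpha\mapsto\alpha^{-1}x$ is an isomorphism from $H$ onto $G_x$. Pulling a Borel signing back along these maps gives a factor of iid. Hence (b) follows from Theorem~\ref{thm:main}(a).

For (a), apply Theorem~\ref{thm:trace} with $\delta=1/n$. Take a subsequential weak limit of the resulting invariant laws on $\{-1,1\}^{E(H)}$. For each vertex $v$, the nonnegative function $\sigma\mapsto(\A_\sigma-r(H))_+(v,v)$ is continuous, by polynomial approximation. Its expectation under the limit is therefore zero. A positive semidefinite operator with zero diagonal vanishes, so $\A_\sigma\preceq r(H)$ almost surely.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:proofs}

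\subsection{Differentiating the trace}
\begin{proof}[Proof of Lemma~\ref{lem:trace}]
By~\eqref{eq:mtp}, $\tau(\B\B')=\tau(\B'\B)$ for all kernels. This gives~\eqref{eq:deriv} for polynomials. For general $\varphi$, approximate $\varphi$ and $\varphi'$ simultaneously and uniformly on an interval containing all the spectra involved.

The entries of $\varphi'(\B+t\V)$ have absolute value at most $\norm{\varphi'}_\infty$. Its diagonal entries are nonnegative when $\varphi'\ge0$. These two facts give the remaining assertions.
\end{proof}

\subsection{Constructing the weights}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We begin with (b). Let $\mathbf T_p$ be the adjacency operator of the tree formed by $p$ and all its extensions. Then $\norm{\mathbf T_p}\le r\le\Delta$. Put
\[
 g(p)=(r+\varepsilon/2-\mathbf T_p)^{-1}(p,p).
\]
This is Borel, by the Neumann series, and lies between $1/(2\Delta+1)$ and $2/\varepsilon$. The Schur complement at $p$ gives $1/g(p)=r+\varepsilon/2-\sum_ug(pu)$. This is~\eqref{eq:weights} with $s=\varepsilon/4$.

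For (a), write $q=\sqrt{\Delta-1}$. A path $p$ with at least two vertices has $n(p)\le q^2$ one-step extensions. Call it \emph{deficient} if $n(p)<q^2$.

\smallskip
\noindent\emph{Deficient extensions exist.}
Suppose that neither the path $(w,v)$ nor any extension of it is deficient. Then every nonbacktracking walk starting with $(w,v)$ is a path and can be continued. Hence $wv$ is a bridge, and the side containing $v$ is an infinite tree.

Let every vertex distribute unit mass equally among the nearest vertices that lie on a cycle. All vertices of the infinite tree use the same finite set of recipients, so some vertex receives infinite mass. By~\eqref{eq:mtp}, the components in which this happens form a null set. Discard them.

For each $v$, let $J(v)$ be the least integer $J\ge0$ such that every path $(w,v)$ becomes deficient after some extension by at most $J$ vertices. The same bound holds for any longer path $p$ ending in $(w,v)$. To see this, follow the extension chosen for $(w,v)$. Either it can be appended to $p$, and the result is deficient, or the path is deficient just before the extension would meet $p$.

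\smallskip
\noindent\emph{A solution without slack.}
On paths with at least two vertices, define $g_0=0$ and
\[
 g_{j+1}(p)=\Bigl(2q-\sum_ug_j(pu)\Bigr)^{-1}.
\]
By induction, these functions increase with $j$ and are at most $1/q$. Their limit $g_*$ satisfies $1/g_*(p)+\sum_ug_*(pu)=2q$.

Put $d(p)=1/q-g_*(p)\ge0$. Then $1/g_*(p)=q+E(p)$, where
\[
 E(p)=\frac{q^2-n(p)}q+\sum_ud(pu)\in[0,q].
\]
Consequently $d(p)=E(p)/(q(q+E(p)))\ge E(p)/(2q^2)$. Iterating this along a deficient extension gives $d(p)\ge(2\Delta)^{-J(v)-2}$, where $v$ is the last vertex of $p$.

\smallskip
\noindent\emph{Creating slack.}
On these paths set $g=(1/q+g_*)/2$. For $y,y'\in(0,1]$,
\[
 \frac12\Bigl(\frac1y+\frac1{y'}\Bigr)-\frac2{y+y'}=\frac{(y-y')^2}{2yy'(y+y')}\ge\frac{(y-y')^2}4 .
\]
Applying this with $y=1/q$ and $y'=g_*(p)$, we get
\[
 \frac1{g(p)}+\sum_ug(pu)\le2q-\frac{d(p)^2}4 .
\]
So~\eqref{eq:weights} holds with $s(v)=(2\Delta)^{-2J(v)-4}/8$.

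For a one-vertex path put $g(v)=2q$. The left side of~\eqref{eq:weights} is then at most $1/(2q)+\Delta/q+1/(2q)$, which is at most $2q$ because $\Delta\ge3$. We may take $b=2q$.
\end{proof}

\subsection{The regularized insertion inequality}
\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
For (a), we must show that $\cos\theta+M\sin\theta\le e^{M\theta}$ for $|\theta|<\pi$. If $\theta\ge0$, the left side is at most $1+M\theta$. If $\theta\le-\pi/2$, it is negative. If $-\pi/2<\theta<0$, it equals $\cos\theta\,(1+M\tan\theta)$, which is at most $(1+M\theta)_+$. Each of these bounds is at most $e^{M\theta}$.

For (b), we have $|\arg(t+\zeta)|\le M^{-2}/(t+1/M)$. Writing $y=1/(Mt)$, we obtain
\[
 f(t)\ge\log t+\log(1+y)-\frac y{1+y}\ge\log t .
\]

For (c), the argument of $t+\zeta$ is always negative, and it is at most $-\pi/2$ when $t\le-1/M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
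For independent uniform signs, the mean of $\z^{\mathsf T}(\Q_\omega+\zeta)^{-1}\z$ is $\sum_{u\in U_v}\lambda_u$. Since $\ell$ is real linear and $\ell(\zeta)=0$, some $\z$ satisfies
\[
 \ell(S_v(\z))\ge D(v)-\sum_{u\in U_v}\ell(\lambda_u).
\]
Now apply Lemma~\ref{lem:scalar}(a) to $S_v(\z)$ and to each $\lambda_u$.
\end{proof}

\subsection{Simultaneous moves}
\begin{proof}[Proof of Lemma~\ref{lem:parallel}]
Write $\Q=\Q_\omega$. Let $\V_x$ be the change in $\Q$ caused by the move assigned to $x$, and let $\V=\sum_{x\in T}\V_x$. Each $\V_x$ is supported in $B_2(x)$, and its entries have absolute sum at most $2\Delta$. Lemma~\ref{lem:trace} and~\eqref{eq:mtp} give
\begin{equation}\label{eq:batch}
 \tau f(\Q+\V)-\tau f(\Q)=\int_T\int_0^1\tr\bigl(f'(\Q+t\V)\V_x\bigr)\,dt\,d\mu(x).
\end{equation}

\smallskip
\noindent\emph{Separating the moves.}
The operators $\Q+t\V$ and $\Q+t\V_x$ have norm at most $\Lambda$. Choose a polynomial $P$ with $|P-f'|\le\eta/(4\Delta)$ on $[-\Lambda,\Lambda]$, and let $R=\deg P+4$. Then $P(\Q+t\V)$ and $P(\Q+t\V_x)$ have the same entries on $B_2(x)$. Replacing $\V$ by $\V_x$ inside $f'$ therefore changes the inner integral in~\eqref{eq:batch} by at most $\eta$.

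\smallskip
\noindent\emph{A single insertion.}
Let $\e_v$ be the coordinate vector of the inserted vertex $v$, so that $\V_x=-(\e_v\z^{\mathsf T}+\z\e_v^{\mathsf T})$. Put
\[
 \kappa=\z^{\mathsf T}(\Q+\zeta)^{-1}\z,\qquad S(t)=D(v)+\zeta-t^2\kappa .
\]
The curve $S$ stays in the open lower half-plane. Since $v$ is isolated in $\Q$, direct multiplication shows that
\begin{equation}\label{eq:schur}
 (\Q+t\V_x+\zeta)^{-1}\e_v=\frac{\e_v+t(\Q+\zeta)^{-1}\z}{S(t)} .
\end{equation}
The inverse is a symmetric matrix, so
\[
 \tr\bigl((\Q+t\V_x+\zeta)^{-1}\V_x\bigr)=\frac{-2t\kappa}{S(t)}=\frac{S'(t)}{S(t)}.
\]
Because $f'(y)=\ell\bigl((y+\zeta)^{-1}\bigr)$ and $\Q,\V_x$ are real, it follows that
\[
 \int_0^1\tr\bigl(f'(\Q+t\V_x)\V_x\bigr)\,dt=\log\psi(S_v(\z))-f(D(v)).
\]

\smallskip
\noindent\emph{A single deletion.}
Deleting $u$ reverses an insertion of $u$. For that insertion,~\eqref{eq:schur} gives $\lambda_u=1/S(1)$. The corresponding integral is thus $\log\psi(\lambda_u)+f(D(u))$.

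Finally, $L(\omega)=\tau f(\Q)-\int_{X\setminus K}f(D)\,d\mu$. The map from $x\in T$ to the moved vertex is injective and so preserves measure. The terms $f(D(\cdot))$ therefore cancel in $L(\omega')-L(\omega)$, which proves the lemma.
\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Lemma~\ref{lem:local}]
Choose $\eta$ with $\Delta\eta^2/2\le\gamma$. Take $R$, $Y$, and the vectors $\xi_x$ from Definition~\ref{def:A}, with $\mu(X\setminus Y)\le\delta/2$. Every ball of radius $R$ has at most $m=\Delta^{R+1}$ vertices. Put $\beta=\gamma\delta/(2m^2)$ and $\Q=\Q_\omega$.

Call $w$ \emph{bad} if some unit vector $\mathbf y$ supported in $B_R(w)$ has $\langle\Q\mathbf y,\mathbf y\rangle<-2\gamma$. Since $h_\gamma(t)\ge-t-\gamma$, such a vector has $\langle h_\gamma(\Q)\mathbf y,\mathbf y\rangle\ge\gamma$. As $h_\gamma(\Q)$ is positive semidefinite, this implies
\[
 \sum_{x\in B_R(w)}h_\gamma(\Q)(x,x)\ge\gamma .
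\]
By~\eqref{eq:mtp}, the bad vertices form a Borel set of measure at most $m\beta/\gamma$. Let $N$ be the union of $X\setminus Y$ and all balls $B_R(w)$ with $w$ bad. Then $\mu(N)\le\delta/2+m^2\beta/\gamma=\delta$.

Let $\mathbf y$ be a finitely supported real vector on one component that vanishes on $N$. Define $\mathbf y_w(x)=\xi_x(w)\mathbf y(x)$, with value zero outside $Y$. This vector is supported in $B_R(w)$ and is zero if $w$ is bad. Since $\sum_w\norm{\mathbf y_w}^2=\norm{\mathbf y}^2$,
\[
 \sum_{x,x'\in Y}\Q(x,x')\langle\xi_x,\xi_{x'}\rangle\,\mathbf y(x)\mathbf y(x')
 =\sum_w\langle\Q\mathbf y_w,\mathbf y_w\rangle\ge-2\gamma\norm{\mathbf y}^2 .
\]
For adjacent $x,x'\in Y$, we have $0\le1-\langle\xi_x,\xi_{x'}\rangle\le\eta^2/2$. So the left side differs from $\langle\Q\mathbf y,\mathbf y\rangle$ by at most $\Delta\eta^2\norm{\mathbf y}^2/2\le\gamma\norm{\mathbf y}^2$. Hence $\langle\Q\mathbf y,\mathbf y\rangle\ge-3\gamma\norm{\mathbf y}^2$.
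\end{proof}

\section{Conclusion}\label{sec:conc}
Ramanujan signings can be chosen measurably on every measure-preserving graph with approximate property~A, and invariantly on every Cayley graph. On bipartite components the bound controls the operator norm.

Question~\ref{que} remains open without the geometric hypothesis. The only missing step in our argument is Lemma~\ref{lem:local}. In a graph containing large expanders, a part of the spectrum with very small trace can be carried by widely spread vectors, and deleting a small set need not remove it. We also do not know whether $\varepsilon$ can be dropped from Theorem~\ref{thm:main}(b).

Finally, it matters that spectra are taken on the components. The analogous statement on $L^2(X,\mu)$, the space used to define Ramanujan graphings in~\cite{BSV15}, is false. Consider the free group of rank two acting on its profinite completion. Any Borel signing $\sigma$ is close in measure to a signing $\sigma'$ that depends only on the generator and on a finite quotient. On a larger finite quotient, $\sigma'$ has the form $\sigma'(xy)=\chi(x)\chi(y)$ with $\chi=\pm1$. Testing against $\chi$ shows that $\A_\sigma$ has norm $4$ on $L^2(X,\mu)$, although its norm on every component is $2\sqrt3$.

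\end{document}
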